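\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{sett}[theorem]{Setting}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\MD}{\mathbf{D}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\tr}{trace}

\title{A perturbation estimate without the Gronwall exponential\\
and applications to high-dimensional\\ stochastic differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Error bounds for stochastic differential equations (SDEs) that come from
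Gronwall inequalities are exponential in the time horizon and in the
Lipschitz constant. For the pathwise error this cannot be avoided. We prove
that for the error in law it can. For bounded analytic or Gevrey
coefficients, Wong--Zakai approximations on a graded grid converge in law
with order almost $1/2$, and the constant is polynomial simultaneously in the
dimension, the number of noises, the size of the coefficients, and the time
horizon. We assume no monotonicity, ellipticity, H\"ormander condition, or
ergodicity. As an application, Kolmogorov equations with polynomial
coefficients can be solved without the curse of dimensionality as soon as the
size of the underlying process is polynomially bounded. This covers Galerkin
approximations of the Euler and Navier--Stokes equations with arbitrarily
degenerate additive noise.
\end{abstract}

\tableofcontents

\section{Introduction}

Building on Scheutzow~\cite{Sch}, Hudde, Hutzenthaler \&
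Mazzonetto~\cite{HHM} established a stochastic Gronwall inequality for It\^o
processes. A special case of \cite[Theorem 1.1]{HHM} reads as follows. If
$dZ=a\,dt+b\,dW$ and
$\langle Z,a\rangle+\frac12\|b\|^2\le\alpha|Z|^2+\frac12\beta^2$ for
nonnegative adapted processes $\alpha,\beta$, then for
$\frac1{q_1}=\frac1{q_2}+\frac12$ one has
\begin{equation}\label{eq:HHM}
 \|Z_T\|_{q_1}\le\Big\|\exp\Big(\int_0^T\alpha_t\,dt\Big)\Big\|_{q_2}
 \Big(\|Z_0\|_2^2+\int_0^T\|\beta_t\|_2^2\,dt\Big)^{1/2}.
\end{equation}
With $Z$ the difference between the solution of an SDE and an approximation,
this yields the perturbation theory for non-globally monotone coefficients in
\cite{HJ} and \cite[Corollary 3.11]{HHM}. The process $\alpha$ is then a
local monotonicity constant. For a chaotic system the first factor in
\eqref{eq:HHM} is exponential in $T$. For a discretized partial differential
equation it may also be exponential in a power of the number of modes. The
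same is then true of the number of time steps that the theory asks for.

For the pathwise error this loss is real; see Proposition~\ref{p:lower}.
Usually, however, the object of interest is the law of the solution. We show
that the exponential then disappears, in every dimension and for every kind
of degeneracy of the noise. The proof has three ingredients.
\begin{itemize}
\item \emph{A doubling property} (Proposition~\ref{p:doubling}). An
 increasing process that is a polynomial of degree $D$ in iterated integrals
 of Brownian motion is very unlikely to grow by more than a constant factor
 within time $D^{-N}$. Applied to the determinant of a Malliavin matrix, this
 takes the place of Norris' lemma~\cite{Norris}.
\item \emph{Integration by parts with rational weights}
 (Lemma~\ref{l:ibp}). Its cost is controlled by the degree of the weight, so
 no derivatives of an inverse Malliavin matrix have to be estimated.
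\item \emph{Almost invariance} (Proposition~\ref{p:invariance}). The law of
 the solution is almost invariant under short flows along Lie brackets, with
 polynomial constants. Up to an exponentially small remainder, the local
 error of a Wong--Zakai approximation is such a flow. Gronwall's inequality
 is applied only to the remainders.
\end{itemize}

\begin{theorem}[Wong--Zakai approximation with a polynomial constant]\label{t:intro}
For all $\gamma\in[1,\infty)$ and $\delta\in(0,\frac12)$ there exists
$N\in\N$ with the following property. Let $H\ge2$ be an integer, let
$d,m\in\{1,\dots,H\}$, $T\in(0,H]$, $n\in\{1,2,4,\dots,2^H\}$, $x\in\R^d$,
and let $V_0,\dots,V_m\in C^\infty(\R^d,\R^d)$ satisfy
\begin{equation}\label{eq:ass}
 \|\nabla^kV_i\|_\infty\le H^{k+1}(k!)^\gamma
 \qquad\text{for all }k\ge0,\ i\in\{0,\dots,m\}.
\end{equation}
Let $W$ be an $m$-dimensional standard Brownian motion and let $W^0_t=t$. Let
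$\pi$ be the partition of $[0,T]$ obtained by cutting each of the intervals
$[2^{-j}T,2^{1-j}T]$, $j\in\{1,\dots,H^8\}$, into $n$ equal parts, and let
$\widehat W$ be the piecewise linear interpolation of $W$ along $\pi$. Let
\begin{equation}\label{eq:XY}
 dX_t=\sum_{i=0}^mV_i(X_t)\circ dW^i_t,\qquad
 dY_t=\sum_{i=0}^mV_i(Y_t)\,d\widehat W^i_t,\qquad X_0=Y_0=x.
\end{equation}
Then every $f\colon\R^d\to[-1,1]$ with Lipschitz constant at most $2^H$
satisfies
\begin{equation}\label{eq:main}
 \big|\E[f(X_T)]-\E[f(Y_T)]\big|\le H^N\,n^{-\frac12+\delta}.
\end{equation}
\end{theorem}

Theorem~\ref{t:intro} is restated and proved as Theorem~\ref{t:main} below.
Its point is the constant, which a Gronwall argument would make exponential
in a power of $H$. The exponent $N$ produced by our proof is very large, so
\eqref{eq:main} is a statement about complexity rather than a practical rule
for step sizes.

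Earlier bounds with polynomial constants rely on special structure. If the
noise is additive and acts in all directions in which the drift is
discretized, Girsanov's theorem applies; see, e.g., Dalalyan~\cite{Dal}.
Bounds that are uniform in time follow from decay of the derivatives of the
semigroup; see Crisan, Dobson \& Ottobre~\cite{CDO}. Without noise,
polynomial equations can be solved efficiently by Taylor methods of growing
order; see Pouly \& Gra\c{c}a~\cite{PG}. Results such as Grohs et
al.~\cite{GHJW} on the curse of dimensionality keep the Lipschitz constant
bounded as $d$ grows. For a fixed degenerate equation, Bally \&
Talay~\cite{BT}, Kusuoka~\cite{Kus03,Kus04}, and Lyons \& Victoir~\cite{LV}
obtain weak rates for irregular test functions under H\"ormander or finite
generation conditions. Their constants depend on these conditions in an
unquantified way. For recent work on superlinear coefficients see
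\cite{DW,ZWZ}, and for obstructions see \cite{HHJ,JMY}. We know of no earlier
bound for general degenerate noise that is polynomial in the dimension, the
Lipschitz constant, and the time horizon.

Several ideas in the proof are borrowed. Integration by parts along brackets
and graded grids are central in \cite{Kus03,Kus04}. The regularized inverse
of the Malliavin matrix is used as in Hairer \& Mattingly~\cite{HM}, and
flows are expanded in Lie series as in Castell~\cite{Cas}.
Lemma~\ref{l:ibp} combines the Maurey--Pisier rotation~\cite{Pis} with Kane's
idea~\cite{Kane} of counting zeros along the rotation. The iteration in
Proposition~\ref{p:doubling} is modelled on oscillation decay in elliptic
regularity theory. It was suggested by the dimension-free estimates of
Carbery \& Wright~\cite{CW} and Nazarov, Sodin \& Volberg~\cite{NSV}, and by
the bounds of Kelley \& Meka~\cite{KM}, which are polynomial in the degree.

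Section~\ref{sec:appl} treats the following topics:
\begin{enumerate}[(i)]
\item implementable schemes and couplings (Subsection~\ref{sec:taylor});
\item the curse of dimensionality for polynomial coefficients
 (Subsection~\ref{sec:curse});
\item the necessity of the exponential for the pathwise error
 (Subsection~\ref{sec:lower}).
\end{enumerate}

\subsection{Notation}

A word is a finite, possibly empty, sequence $v=v_1\dots v_k$ in
$\{0,\dots,m\}$. Its length is $|v|=k$, and its weight $\|v\|$ is its length
plus its number of zeros. Vector fields are identified with first order
differential operators. We write $V_v=V_{v_1}\cdots V_{v_k}$, $V_{[i]}=V_i$,
and $V_{[iv]}=[V_i,V_{[v]}]$, and $e^Z$ is the time-one flow of a vector
field $Z$. Derivatives $\nabla^k$ carry the operator norm, and $\|\cdot\|_r$
is the norm of $L^r(\P)$. A \emph{Wiener polynomial of order $D$} is an
element, possibly Hilbert space valued, of the sum of the Wiener chaoses of
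orders $0,\dots,D$. The Malliavin derivative is denoted by $\MD$. The letter
$C$ denotes constants that may change from line to line. They are absolute in
Subsections~\ref{sec:markov}--\ref{sec:ibp}. Afterwards they may depend on
$\gamma$ and $\delta$, but never on $H$ or $n$.

\section{A perturbation estimate with polynomial constants}

The first three subsections concern Brownian motion alone. The SDE enters in
Subsection~\ref{sec:inv}, and Subsection~\ref{sec:main} contains the main
theorem.

\begin{sett}\label{s:W}
Let $m\in\N$, let $W$ be an $m$-dimensional standard Brownian motion with
completed natural filtration $(\F_t)_{t\ge0}$, and let $W^0_t=t$. Write
$\E_t$ and $\P_t$ for conditioning on $\F_t$. Let $S_\emptyset=1$ and
$S_{vi}(s,t)=\int_s^tS_v(s,r)\circ dW^i_r$. A \emph{stochastic polynomial of
degree $D$} is a process $q(t)=\sum_{\|v\|\le D}a_vS_v(0,t)$ with
deterministic coefficients $a_v$.
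\end{sett}

We use the following standard facts; see, e.g., \cite{FV}.
\begin{itemize}
\item Products of stochastic polynomials are stochastic polynomials, and the
 degrees add. Integration in time adds $2$ to the degree. Each $S_v(s,t)$ is
 a Wiener polynomial of order $|v|$.
\item Chen's identity gives $q(t+r)=\sum_va_v(t)S_v(t,t+r)$, where
 $a_v(t)=\sum_ua_{uv}S_u(0,t)$.
\item For $\lambda\in\R$ the family $(S_v(t,t+\lambda^2))_v$ is independent
 of $\F_t$ and distributed as $(\lambda^{\|v\|}S_v(0,1))_v$. In particular
 $\E[S_v(0,t)]$ is a multiple of $t^{\|v\|/2}$, and it vanishes for odd
 $\|v\|$.
\end{itemize}

\subsection{A Markov inequality for stochastic polynomials}\label{sec:markov}

\begin{lemma}[Coefficient bounds]\label{l:markov}
Assume Setting~\ref{s:W}, let $\kappa\in(0,1]$, and let $q$ be a stochastic
polynomial of degree $D\ge1$ with coefficients $a_v$ in a Euclidean space.
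Then for every word $v$,
\[
 |a_v|^2\le\big(CmD^4/\kappa\big)^{2|v|+1}\int_0^\kappa\E|q(t)|^2\,dt .
\]
\end{lemma}

\begin{proof}
Markov's inequality states that
$\sup|\varphi'|\le2D^2\kappa^{-1}\sup|\varphi|$ on $[0,\kappa]$ for
polynomials $\varphi$ of degree at most $D$. By duality it also holds for
Banach space valued polynomials. Put $\kappa_1=\kappa/(4D^2)$ and
$[q]=\sup_{t\le\kappa}\|q(t)\|_2$. The function $\E|q(t)|^2$ is a polynomial
of degree at most $D$. Within distance $\kappa_1$ of its maximum point in
$[0,\kappa]$ it is therefore at least $[q]^2/2$. Hence
\begin{equation}\label{eq:sup}
 [q]^2\le\frac2{\kappa_1}\int_0^\kappa\E|q(t)|^2dt,
 \qquad [q]^2\le2\sup_{t\le\kappa-\kappa_1}\E|q(t)|^2 .
\end{equation}
Let $\partial_iq=\sum_ua_{ui}S_u(0,\cdot)$ and
$\mathcal L=\partial_0+\frac12\sum_{i\ge1}\partial_i^2$, so that
$dq=\mathcal Lq\,dt+\sum_{i\ge1}\partial_iq\,dW^i$. For
$t\le\kappa-\kappa_1$ the map $r\mapsto\E_t[q(t+r)]$ is an $L^2$-valued
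polynomial of degree at most $D$. It is bounded by $[q]$ on $[0,\kappa_1]$,
and its derivative at $0$ is $\mathcal Lq(t)$. Markov's inequality and the
second bound in \eqref{eq:sup}, applied to $\mathcal Lq$, give
$[\mathcal Lq]\le CD^4\kappa^{-1}[q]$. For $t\le\kappa$ it follows that
\[
 \sum_{i\ge1}\E|\partial_iq(t)|^2
 =\tfrac d{dt}\E|q(t)|^2-2\,\E\langle q(t),\mathcal Lq(t)\rangle
 \le CD^4\kappa^{-1}[q]^2 .
\]
Using this twice in $\partial_0=\mathcal L-\frac12\sum_{i\ge1}\partial_i^2$,
we get $[\partial_iq]\le CmD^4\kappa^{-1}[q]$ for all $i\in\{0,\dots,m\}$.
Since $a_v=\partial_{v_1}\cdots\partial_{v_k}q(0)$, iteration and the first
bound in \eqref{eq:sup} prove the lemma.
\end{proof}

\subsection{A doubling property of increasing stochastic polynomials}

We use the following case of Carbery \& Wright~\cite[Theorems 7 and 8]{CW}.
If $Q\not\equiv0$ is a real polynomial of degree at most $k$ in a standard
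Gaussian vector of any dimension, then $\rho=|Q|^{1/k}$ satisfies
$\|\rho\|_r\le Cr\,\E\rho$ for $r\ge1$ and $\P(\rho\le\eps\,\E\rho)\le C\eps$
for $\eps>0$. By approximation this extends to Wiener polynomials of order
$k$. Now let $c_j$ be real Wiener polynomials of order $j$, $j=1,\dots,D$,
and let $\rho=\max_j|c_j|^{1/j}$. With $k=2\cdot D!$ and
$Q=\sum_jc_j^{k/j}$ we have $\rho\le Q^{1/k}\le2\rho$. So there is an
absolute constant $c\in(0,1)$ such that
\begin{equation}\label{eq:CW}
 \|\rho\|_r\le Cr\,\E\rho\quad(r\ge1),\qquad
 \P(\rho\ge c\,\E\rho)\ge\tfrac78 .
\end{equation}
We also need that for $j\ge1$ every polynomial
$\varphi(\lambda)=\sum_{k\le j}b_k\lambda^k$ satisfies
\begin{equation}\label{eq:coef}
 \Big(\sum_k|b_k|\Big)^{1/j}\le C\int_0^1|\varphi(\lambda)|^{1/j}\,d\lambda .
\end{equation}
Indeed, if $\varphi=b\prod_i(\lambda-z_i)$, then
$\sum_k|b_k|\le|b|\prod_i(1+|z_i|)$. Moreover
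$\int_0^1\log|\lambda-z|\,d\lambda\ge\log(1+|z|)-C$ for all $z\in\mathbb C$,
and Jensen's inequality gives \eqref{eq:coef}.

Let $q$ be a real stochastic polynomial of degree $D\ge1$. Let $(\bar S_v)_v$
be a copy of $(S_v(0,1))_v$ that is independent of $W$, and let
$\bar\E,\bar\P$ integrate over this copy only. For $t\ge0$ and $\Lambda>0$
define
\begin{equation}\label{eq:R}
 c_j=\frac1\Lambda\sum_{\|v\|=j}a_v(t)\bar S_v,\qquad
 \rho_t(\Lambda)=\max_{1\le j\le D}|c_j|^{1/j},\qquad
 R_t(\Lambda)=\bar\E[\rho_t(\Lambda)].
\end{equation}
Given $\F_t$, the value of $Q(\lambda)=\sum_{j=0}^Dc_j\lambda^j$ at a fixed
real $\lambda$ has the law of $q(t+\lambda^2)/\Lambda$. Thus
$R_t(\Lambda)^{-2}$ measures the time that $q$ needs to change by $\Lambda$.
The function $R_t$ is continuous and nonincreasing, and it tends to $0$ at
infinity.

\begin{lemma}[Properties of $R$]\label{l:R}
Assume Setting~\ref{s:W}, and let $q$ be a real stochastic polynomial of
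degree $D\ge1$ with $q(0)>0$ and nondecreasing paths. Let $t\ge0$,
$\tau,y>0$, $r,A\ge1$, $\eps\in(0,1]$, and let $\Lambda>0$ and $g\ge1$ be
$\F_t$-measurable. Then
\begin{enumerate}[(i)]
\item $\E_t\big[\min\{R_{t+\tau^2}(\Lambda),1/\tau\}^r\big]
 \le(CrR_t(\Lambda))^r$;
\item if $R_t(\Lambda)\le cy/64$ and $R_t(e^{-g}\Lambda)\ge y$, then
 $\P_t\big(q(t+\eps y^{-2})\ge e^{-C_\eps g}\Lambda\big)\ge\frac12$, where
 $C_\eps\ge1$ depends only on $\eps$;
\item if $\Lambda\ge(CA)^D\,\E_t[q(t+1)]$, then $R_t(\Lambda)\le1/A$;
\item if $CD\tau R_t(\Lambda)\le1$, then $\E_t[q(t+\tau^2)]\le q(t)+\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
We condition on $\F_t$ throughout.

(i) Let $S^*_u=\tau^{-\|u\|}S_u(t,t+\tau^2)$ and
\[
 c_{ik}=\frac1\Lambda\sum_{\|u\|=i,\,\|v\|=k}a_{uv}(t)S^*_u\bar S_v,
 \qquad\rho^*=\max_{i+k\ge1}|c_{ik}|^{1/(i+k)} .
\]
By Chen's identity and scaling, $(\sum_{i+k=j}c_{ik}\lambda^k)_j$ has the law
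of $((1+\lambda^2)^{j/2}c_j)_j$ for each $\lambda$. By \eqref{eq:coef},
$\rho^*\le C\int_0^1\max_{j\ge1}|\sum_{i+k=j}c_{ik}\lambda^k|^{1/j}d\lambda$.
Minkowski's inequality and \eqref{eq:CW} give
$\|\rho^*\|_r\le CrR_t(\Lambda)$. At time $t+\tau^2$ the $k$-th coefficient
in \eqref{eq:R} equals $\sum_ic_{ik}\tau^i$. If $\tau\rho^*\le\frac12$ and
$k\ge1$, its modulus is at most $2(\rho^*)^k$. So in all cases
$\min\{\rho_{t+\tau^2}(\Lambda),1/\tau\}\le2\rho^*$. Finally, the second
bound in \eqref{eq:CW} gives
\[
 \min\{R_{t+\tau^2}(\Lambda),1/\tau\}^r
 \le2c^{-r}\,\bar\E\big[\min\{\rho_{t+\tau^2}(\Lambda),1/\tau\}^r\big].
\]

(ii) By monotonicity we may assume $q(t)\le\Lambda$. By \eqref{eq:CW} and
Markov's inequality, with $\bar\P$-probability at least $\frac34$ we have
$\rho_t(e^{-g}\Lambda)\ge cy$ and $\rho_t(\Lambda)\le cy/8$. On this event
put $\varphi(\lambda)=Q(\lambda/(cy))$. The $j$-th coefficient of $\varphi$
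has modulus at most $8^{-j}$, and some coefficient has modulus at least
$e^{-g}$. Hence $\psi=\log(2/|\varphi|)$ is nonnegative on the complex disc
$|\lambda|\le4$, and $\psi(\lambda_0)\le2g$ for some $|\lambda_0|=1$.

By the Poisson--Jensen formula, $\psi$ is the sum of a nonnegative harmonic
function and of Green functions of this disc with poles at the zeros of
$\varphi$. The mean of each summand over $[0,c\sqrt\eps]$ is at most
$C_\eps/6$ times its value at $\lambda_0$, for a suitable $C_\eps$. For the
harmonic part and for poles of modulus greater than $2$ this is Harnack's
inequality. For the other poles, the value at $\lambda_0$ is bounded below
and the mean is bounded above. So $\psi\le C_\eps g$ on at least two thirds
of $[0,c\sqrt\eps]$. By Fubini's theorem some $\lambda$ in this interval
satisfies $\bar\P(|\varphi(\lambda)|\ge e^{-C_\eps g})\ge\frac12$. Since
$\varphi(\lambda)$ has the law of $q(t+\lambda^2(cy)^{-2})/\Lambda$,
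monotonicity gives (ii).

(iii) Let $\xi=\sum_j|c_j|$. By \eqref{eq:coef} and Jensen's inequality,
$\bar\E\xi\le C^D\int_0^1\bar\E|Q(\lambda)|\,d\lambda
\le C^D\E_t[q(t+1)]/\Lambda$. This is at most $(2A)^{-D}$ if the constant in
(iii) is large. Now use $\rho_t(\Lambda)\le\xi+\xi^{1/D}$ and Jensen's
inequality.

(iv) By \eqref{eq:CW},
$\bar\E[Q(\tau)]\le c_0+\sum_{j=1}^D(Cj\tau R_t(\Lambda))^j$. This is at most
$c_0+1$ if the constant in (iv) is large.
\end{proof}

\begin{prop}[Doubling property]\label{p:doubling}
For every $p\in\N$ there exists $N\in\N$ with the following property. Assume
Setting~\ref{s:W}, and let $q$ be a real stochastic polynomial of degree
$D\ge2$ with nondecreasing paths, $q(0)>0$, and $\E[q(3)]\le e^Dq(0)$. Then
for all $\kappa\in(0,D^{-N}]$,
\[
 \P\big(\E_1[q(1+\kappa)]>Nq(1)\big)\le\kappa^p .
\]
\end{prop}

\begin{proof}
Let $r=256(p+1)$ and let $C\ge1$ be as in Lemma~\ref{l:R}. Fix an integer
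$A\ge3$ so large that
\begin{equation}\label{eq:A}
 (Cr/A)^r+2A\big(64\,Cr/(c\sqrt A)\big)^r+2^{-A}\le\nu:=A^{-r/4}.
\end{equation}
Put $\eps=A^{-2}$ and $\theta=1/(2C_\eps)$. These numbers depend only on $p$.
Let $M$ be the largest integer with $A^M\le\kappa^{-1/4}$. For large $N$ we
have $A^M\ge\kappa^{-1/8}$. Let $t_j=\sum_{0\le i<j}A^{-2i}$, so that
$t_M\in[1,2]$. After replacing $q$ by $q(\cdot/t_M)$ and rescaling $W$, it
suffices to show that $\E_{t_M}[q(t_M+2\kappa)]\le Nq(t_M)$ with probability
at least $1-\kappa^p$. Define the $\F_{t_j}$-measurable variables
\[
 \Lambda_j=\min\{\Lambda\ge q(0)\colon R_{t_j}(\Lambda)\le A^{j-1}\},
 \qquad G_j=\log\big(\Lambda_j/q(t_j)\big).
\]
We show that the gap $G_j$ contracts at most scales.

\emph{Step 1: the levels rarely increase.} For $j<k$ let $E_{jk}$ be the
event that $k$ is the first index after $j$ with $\Lambda_k>\Lambda_j$. Fix
$j$ and put $x_k=A^{1-k}R_{t_k}(\Lambda_j)$. Then $\Lambda_k\le\Lambda_j$ if
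and only if $x_k\le1$. Lemma~\ref{l:R}(i) gives
$\E_{t_k}[\min\{x_{k+1},1\}^r]\le(Cr/A)^rx_k^r$. By iteration,
\begin{equation}\label{eq:death}
 \P_{t_j}(E_{jk})\le(Cr/A)^{r(k-j)}\le\nu^{k-j}.
\end{equation}

\emph{Step 2: contraction.} Call $j$ \emph{good} if
$G_{j+1}\le\max\{(1-\theta)G_j,1/\theta\}$. We claim that
$\P_{t_j}(j\text{ is not good})\le\nu$. If $G_j\le1/\theta$, this follows
from \eqref{eq:death}. Otherwise put $\Lambda'=e^{-\theta G_j}\Lambda_j$,
which is at least $q(0)$, put $y=A^{j-1/2}$, and put $s_i=t_j+i\eps y^{-2}$
for $0\le i\le A$. Note that $s_A=t_{j+1}$. Consider the following events:
\begin{enumerate}[(a)]
\item $\Lambda_{j+1}>\Lambda_j$;
\item $R_{s_i}(\Lambda_j)>cy/64$ for some $i<A$;
\item $R_{s_i}(\Lambda')<y$ for some $i<A$, but $R_{t_{j+1}}(\Lambda')>A^j$;
\item for all $i<A$: $R_{s_i}(\Lambda_j)\le cy/64$, $R_{s_i}(\Lambda')\ge y$,
 and $q(s_{i+1})<e^{-G_j/2}\Lambda_j$.
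\end{enumerate}
Given $\F_{t_j}$, event (a) has probability at most $(Cr/A)^r$. By
Lemma~\ref{l:R}(i), each of (b) and (c) has probability at most
$A(64\,Cr/(c\sqrt A))^r$. Lemma~\ref{l:R}(ii), applied successively at the
times $s_i$ with $g=\theta G_j$, shows that (d) has probability at most
$2^{-A}$. Suppose that none of these events occurs. Then either
$\Lambda_{j+1}\le\Lambda'$, or $\Lambda_{j+1}\le\Lambda_j$ and
$q(t_{j+1})\ge e^{-G_j/2}\Lambda_j$. In both cases $j$ is good, so the claim
follows from \eqref{eq:A}.

\emph{Step 3: counting.} Call $j<M$ \emph{lost} if $E_{jk}$ occurs for some
$k\le M$. Take the first lost index $j$ with its interval $\{j,\dots,k-1\}$,
then the first lost index that is at least $k$, and so on. The resulting
intervals are disjoint and cover all lost indices. There are at most $3^M$
families of disjoint intervals in $\{0,\dots,M-1\}$. By \eqref{eq:death} and
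successive conditioning, the probability that at least $M/4$ indices are lost
is thus at most $3^M\nu^{M/4}$. By Step 2, the probability that at least
$M/4$ indices $j<M$ are not good is at most $2^M\nu^{M/4}$. The sum of these
two bounds is at most $2A^{-rM/32}\le2\kappa^{p+1}$.

Outside these events, at least $M/2$ indices $j<M$ are good and have a
successor $j+1$ that is not lost. For such $j$ and all $k\in\{j+1,\dots,M\}$
we have $G_k\le G_{j+1}\le\max\{(1-\theta)G_j,1/\theta\}$. Hence
\begin{equation}\label{eq:GM}
 G_M\le\max\Big\{(1-\theta)^{M/2}\max_{j\le M}G_j,\ 1/\theta\Big\}.
\end{equation}

\emph{Step 4: conclusion.} Lemma~\ref{l:R}(iii) gives
$\Lambda_j\le(CA)^D\E_{t_j}[q(3)]$. By Doob's inequality, outside an event of
probability $\kappa^{p+1}$,
\[
 \max_{j\le M}G_j\le D(1+\log(CA))+(p+1)\log(1/\kappa).
\]
We have $D\le\kappa^{-1/N}$, and $(1-\theta)^{M/2}\le\kappa^{c'}$ for some
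$c'>0$ depending only on $p$. So for large $N$, \eqref{eq:GM} yields
$\Lambda_M\le e^{1/\theta}q(t_M)$ with probability at least
$1-3\kappa^{p+1}\ge1-\kappa^p$. Since $R_{t_M}(\Lambda_M)\le\kappa^{-1/4}$,
Lemma~\ref{l:R}(iv) applies with $\tau^2=2\kappa$. It gives
$\E_{t_M}[q(t_M+2\kappa)]\le(1+e^{1/\theta})q(t_M)$, which proves
Proposition~\ref{p:doubling}.
\end{proof}

\subsection{Integration by parts with rational weights}\label{sec:ibp}

\begin{lemma}[Rational weights]\label{l:ibp}
Assume Setting~\ref{s:W}, let $s>0$, and let $\mathcal H=L^2([0,s],\R^m)$.
Let $Q_1,Q_2$ be real and $U$ be $\mathcal H$-valued Wiener polynomials of
order $D\ge1$ in $W|_{[0,s]}$. Assume that almost surely $Q_1>0$ and that
$w=\1_{\{Q_2\ge0\}}U/Q_1$ satisfies $|w|_{\mathcal H}\le1$. Then for all
$\tau\ge1$ and all $\F_s$-measurable $F\in\mathbb D^{1,2}$ with $|F|\le1$,
\[
 \big|\E\langle\MD F,w\rangle_{\mathcal H}\big|
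 \le CD\tau+Ce^{-\tau^2/4}\|\MD F\|_2 .
\]
\end{lemma}

\begin{proof}
By approximation we may assume that $F$ is smooth and cylindrical with
$|F|\le2$. Let $W'$ be an independent copy of $W$, and put
$\zeta=\int_0^s\MD F\,dW'$ and $\xi=\int_0^sw\,dW'$. Then
$\E\langle\MD F,w\rangle=\E[\zeta\xi]$ and $\|\zeta\|_2=\|\MD F\|_2$. Given
$W$, the variable $\xi$ is centred Gaussian with variance at most $1$. So
$\xi^\tau=\max\{-\tau,\min\{\tau,\xi\}\}$ satisfies
$\|\xi-\xi^\tau\|_2\le Ce^{-\tau^2/4}$.

For $\alpha\in[0,2\pi]$ let a subscript $\alpha$ denote evaluation at the
pair $(W\cos\alpha+W'\sin\alpha,\ W'\cos\alpha-W\sin\alpha)$. This pair has
the law of $(W,W')$, and $\zeta_\alpha=\frac d{d\alpha}F_\alpha$. Thus
\begin{equation}\label{eq:rot}
 \E[\zeta\xi^\tau]=\frac1{2\pi}\,
 \E\int_0^{2\pi}\xi^\tau_\alpha\,\tfrac d{d\alpha}F_\alpha\,d\alpha .
\end{equation}
As a process in $\alpha$, a Wiener polynomial of order $k$ in $(W,W')$ has a
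version that is a trigonometric polynomial of degree at most $k$. This is
clear in the cylindrical case and passes to $L^2$-limits. It applies to
$Q_1$, $Q_2$, and $\int U\,dW'$. So we can cut $[0,2\pi]$ into at most $CD$
intervals on whose interiors $\xi^\tau_\alpha$ is monotone. Integration by
parts bounds the integral in \eqref{eq:rot} over each of these intervals by
$8\tau$.
\end{proof}

\subsection{Almost invariance along Lie brackets}\label{sec:inv}

\begin{sett}\label{s:X}
Assume Setting~\ref{s:W}, let $\gamma\ge1$, let $H\ge2$ be an integer with
$d,m\le H$, and let $V_0,\dots,V_m\in C^\infty(\R^d,\R^d)$ satisfy
\eqref{eq:ass}. Let $x\in\R^d$, let $(X_t)_{t\ge0}$ solve the first equation
in \eqref{eq:XY}, and let $J_t=\partial X_t/\partial x$. Put
\[
 \ell=H^8,\qquad\eta=2^{-\ell},\qquad B=2H^2(3\ell)^{\gamma+1}.
\]
\end{sett}

Let $|v|=j\ge1$. By the product rule, $V_v\id$ and its first derivative are
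sums of at most $j!$ terms. Each term has $j$ factors $\nabla^kV_i$, whose
orders $k$ add up to at most $j$, and so it is bounded by
$H^{2j}(j!)^\gamma$. The bracket $V_{[v]}$ is a signed sum of $2^{j-1}$
functions $V_u\id$ with $|u|=j$. Hence
\begin{equation}\label{eq:B}
 \|V_v\id\|_\infty,\ \|\nabla V_v\id\|_\infty,\ \|V_{[v]}\|_\infty,\
 \|\nabla V_{[v]}\|_\infty\le B^{|v|}\qquad(1\le|v|\le3\ell).
\end{equation}

\begin{lemma}[Taylor remainders]\label{l:taylor}
Assume Setting~\ref{s:X}, and let $a,t>0$ satisfy $y:=4mB\sqrt t\le1$. Let
$(F_v)_v$ be continuous semimartingales with
$dF_v=\sum_{i=0}^mF_{iv}\circ dW^i$ and
$\sup_{r\le t}\|F_v(r)\|_2\le aB^{|v|}$ for $1\le|v|\le3\ell$. Then for
$k\ge0$ and $|v|+k\le2\ell$,
\[
 \sup_{r\le t}\Big\|F_v(r)-\sum_{|u|\le k}F_{uv}(0)S_u(0,r)\Big\|_2
 \le aB^{|v|}y^{k+1}.
\]
\end{lemma}

\begin{proof}
Call the difference $E_{v,k}$, and put $E_{v,k}=F_v$ for $k\in\{-1,-2\}$. For
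these two values and nonempty $v$ the bound holds by assumption. For $k\ge0$
we have $E_{v,k}(0)=0$ and
\[
 dE_{v,k}=\sum_{i\ge1}E_{iv,k-1}\,dW^i
 +\Big(E_{0v,k-1}+\tfrac12\sum_{i\ge1}E_{iiv,k-2}\Big)dr .
\]
By induction the left-hand side of the claim is at most
$aB^{|v|}(\sqrt{mt}\,By^k+tBy^k+\frac m2tB^2y^{k-1})\le aB^{|v|}y^{k+1}$.
\end{proof}

The processes $J$ and $J^{-1}$ solve linear It\^o equations with coefficients
bounded by $H^C$. We fix a number $s=H^{-C}$, depending only on $H$ and
$\gamma$, so small that
\begin{equation}\label{eq:s}
 \sup_{t\le3s}\max\{\|J_t\|_2,\|J_t^{-1}\|_2\}\le2H,\qquad
 2H\big(4mB^2\sqrt{3s}\big)^\ell\le\eta .
\end{equation}

\begin{prop}[Almost invariance]\label{p:invariance}
For all $\gamma\ge1$ and $p\in\N$ there exists $N\in\N$ with the following
property. Assume Setting~\ref{s:X} and let $\kappa\in(0,H^{-N}]$. Let
$Z=\sum_vb_vV_{[v]}$ with $b_v\in\R$, where $v$ runs over the words of length
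at most $\ell$ that end in a nonzero letter. Assume that
$z:=\sum_v|b_v|\kappa^{-2|v|}\le1$. Then every Lipschitz function
$g\colon\R^d\to[-1,1]$ satisfies
\[
 \big|\E\big[g(e^Z(X_s))-g(X_s)\big]\big|
 \le2\kappa^p+H^Cz+H^C\eta\Lip(g).
\]
\end{prop}

\begin{proof}
We may assume that $z>0$ and $g\in C^1$.

\emph{Step 1: a polynomial Malliavin matrix.} For nonempty $v$ put
$P_v(t)=J_t^{-1}V_{[v]}(X_t)$. The Stratonovich chain rule gives
$dP_v=\sum_iP_{iv}\circ dW^i$. Define
\[
 \widetilde P_v(t)=\sum_{|u|\le2\ell-|v|}V_{[uv]}(x)S_u(0,t),\qquad
 \Gamma_t=\eta^2I+\sum_{i=1}^m\int_0^t
 \widetilde P_i(r)\widetilde P_i(r)^{\top}dr .
\]
Lemma~\ref{l:taylor}, \eqref{eq:B}, and \eqref{eq:s} show that
\begin{equation}\label{eq:PP}
 \|P_v(t)-\widetilde P_v(t)\|_2\le\eta\qquad(|v|\le\ell,\ t\le3s).
\end{equation}
The process $q(t)=\det\Gamma_t$ is a nondecreasing stochastic polynomial of
degree $8d\ell$ with $q(0)=\eta^{2d}$. Hypercontractivity gives
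$\|\widetilde P_i(t)\|_{2d}\le(2d)^\ell(2HB+1)$ for $t\le3s$. Since
$q\le(\tr\Gamma)^d$, there is $D=H^C\ge8d\ell$ with $\E[q(3s)]\le e^Dq(0)$.

\emph{Step 2: the matrix dominates the brackets.} Apply
Proposition~\ref{p:doubling} to $q(s\,\cdot)$. Outside an event of
probability $\kappa^p$ we have $\E_s[q(s+s\kappa)]\le N_0q(s)$, where $N_0$
depends only on $p$. Positive semidefinite matrices $M$ satisfy
$\tr M\le\det(I+M)$. Therefore, outside the same event,
\[
 \sum_{i=1}^m\int_0^{s\kappa}
 \E_s\big|\Gamma_s^{-1/2}\widetilde P_i(s+t)\big|^2dt\le N_0 .
\]
By Chen's identity,
$\widetilde P_i(s+t)=\sum_u\widetilde P_{ui}(s)S_u(s,s+t)$. We apply
Lemma~\ref{l:markov} conditionally on $\F_s$. For large $N$ and $i\ge1$ it
gives
\[
 \big|\Gamma_s^{-1/2}\widetilde P_{ui}(s)\big|
 \le\sqrt{N_0}\,\big(CmD^4/(s\kappa)\big)^{|u|+1/2}\le\kappa^{-2|ui|}.
\]
Put $\widetilde Z=\sum_vb_v\widetilde P_v(s)$. Then the event
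$\Omega_0=\{\widetilde Z^\top\Gamma_s^{-1}\widetilde Z\le z^2\}$ has
probability at least $1-\kappa^p$.

\emph{Step 3: integration by parts.} Let
$a=\1_{\Omega_0}\Gamma_s^{-1}\widetilde Z$, and let
$w^i_t=\widetilde P_i(t)^\top a$ for $t\le s$ and $1\le i\le m$. Then
\begin{equation}\label{eq:w}
 |w|_{\mathcal H}^2+\eta^2|a|^2=a^\top\Gamma_sa\le z^2,\qquad
 \sum_{i=1}^m\int_0^s\widetilde P_i(t)w^i_t\,dt
 =\1_{\Omega_0}\widetilde Z-\eta^2a .
\end{equation}
By Cramer's rule, $w/z$ has the form required in Lemma~\ref{l:ibp}, with
$Q_1=q(s)$ and with order at most $H^C$.

Let $\varphi\in C^1(\R^d,[-1,1])$ be Lipschitz, let $F=\varphi(X_s)$, and let
$\xi=J_s^\top\nabla\varphi(X_s)$. Since
$\MD^i_tX_s=J_sJ_t^{-1}V_i(X_t)$, see \cite[Section 2.3]{Nua}, we have
\[
 \MD^i_tF=\xi^\top P_i(t),\qquad
 (Z\varphi)(X_s)=\xi^\top\sum_vb_vP_v(s).
\]
By \eqref{eq:s} and the Markov property,
$\|\xi\|_2+\|\MD F\|_2\le H^C\Lip(\varphi)$. From \eqref{eq:w} we get
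\begin{multline*}
 \big|\1_{\Omega_0}(Z\varphi)(X_s)-\langle\MD F,w\rangle\big|\\
 \le|\xi|\Big(\sum_v|b_v|\,|P_v(s)-\widetilde P_v(s)|+z\eta
 +z\Big(\sum_{i=1}^m\int_0^s|P_i-\widetilde P_i|^2dt\Big)^{1/2}\Big).
\end{multline*}
Now \eqref{eq:PP} and Lemma~\ref{l:ibp} with $\tau=2\sqrt\ell$ yield
\begin{equation}\label{eq:Zphi}
 \big|\E[\1_{\Omega_0}(Z\varphi)(X_s)]\big|
 \le H^Cz+H^C\eta\Lip(\varphi).
\end{equation}
Finally, $g\circ e^Z-g=\int_0^1Z(g\circ e^{\lambda Z})\,d\lambda$. For large
$N$, \eqref{eq:B} gives $\|\nabla Z\|_\infty\le z\le1$, so that
$\Lip(g\circ e^{\lambda Z})\le e\Lip(g)$. We apply \eqref{eq:Zphi} to these
functions and add $2\P(\Omega_0^c)$. This proves
Proposition~\ref{p:invariance}.
\end{proof}

\subsection{The perturbation estimate}\label{sec:main}

The next lemma is the only place where a Gronwall exponential appears.

\begin{lemma}[Exponential stability bound]\label{l:gronwall}
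Let the data be as in Theorem~\ref{t:intro}, with $n\ge H^7$. For a point $t$
of $\pi$ let $g_t(y)$ be the expectation of $f(Y_T)$ when $Y$ is started from
$y$ at time $t$. Then $|g_t|\le1$ and $\Lip(g_t)\le\exp(CH^7)$.
\end{lemma}

\begin{proof}
A step of $Y$ of length $\tau\le H^{-6}$ is the map $e^U$ with
$U=\sum_{i=0}^m\Delta W^iV_i$. Put $\xi=H^2\sum_i|\Delta W^i|$. Taylor's
formula for $\lambda\mapsto\nabla e^{\lambda U}(y)$ gives
$\|\nabla e^U-I-\nabla U\|_\infty\le C\xi^2e^\xi$. Moreover
$\|\nabla U\|_\infty\le\xi$ and $\E[\nabla U]=\tau\nabla V_0$. Hence
$\E|\nabla e^U(y)\,a|^2\le1+CH^6\tau$ for all $y$ and all unit vectors $a$.
By Jensen's inequality, $\E|e^U(y)-e^U(y')|^2\le e^{CH^6\tau}|y-y'|^2$. It
remains to iterate and to use $T\le H$ and $\Lip(f)\le2^H$.
\end{proof}

\begin{theorem}[Perturbation estimate with a polynomial constant]\label{t:main}
For all $\gamma\ge1$ and $\delta\in(0,\frac12)$ there exists $N\in\N$ such
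that \eqref{eq:main} holds for all data as in Theorem~\ref{t:intro}.
\end{theorem}

\begin{proof}
For $n<H^N$ the bound is trivial. So we assume $H^N\le n\le2^H$, which also
forces $H\ge N$. Let $n_1$ be the largest power of $2$ with
$n_1\le n^{\delta/2}$, so that $n_1\ge n^{\delta/4}$ for large $N$. Put
\[
 n_0=n/n_1,\qquad\kappa=n_1^{-1/16},\qquad K=\kappa^{-2},
\]
and fix an even integer $r\ge64/\delta$. Then $\kappa^r\le1/n$. If $N$ is
large, Proposition~\ref{p:invariance} applies with $p=r$ and this $\kappa$,
and
\begin{equation}\label{eq:K}
 K\ge\max\{20,2B\},\qquad(m+1)K\sqrt{r\ell H/n_1}\le n_1^{-1/4}.
\end{equation}
Let $0<h\le H/n_1$. Let $\Phi$ be the Wong--Zakai flow over $[s,s+h]$ with
$n_0$ equal steps. In Steps 1--3 we show that every Lipschitz
$g\colon\R^d\to[-1,1]$ satisfies
\begin{equation}\label{eq:local}
 \big|\E\big[g(X_{s+h})-g(\Phi(X_s))\big]\big|
 \le H^Cn_0^{-1/2}+H^Cn\,\eta\Lip(g).
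\end{equation}
In these steps $\widehat W$ denotes the corresponding interpolation of $W$ on
$[s,s+h]$, and $\widehat S_v(t,t')$ are its iterated integrals.

\emph{Step 1: signatures.} Consider the algebra of linear combinations
$a=\sum_va_vv$ of words under concatenation, where words longer than $\ell$
are set to zero. The norm $|a|_K=\sum_v|a_v|K^{|v|}$ is submultiplicative.
Let $S$ and $\widehat S$ be the elements with coefficients $S_v(s,s+h)$ and
$\widehat S_v(s,s+h)$.

By Wick's formula, all mixed moments of the derivatives of the components of
$\widehat W$ are nonnegative. In $\E[\widehat S_v^{\,r}]$ we may therefore
enlarge each simplex of integration to a cube. This replaces $\widehat S_v$
by a product of $|v|$ increments. H\"older's inequality gives
\begin{equation}\label{eq:wick}
 \|\widehat S_v(t,s+h)\|_r\le(r\ell h)^{|v|/2}
 \qquad(|v|\le\ell,\ s\le t\le s+h).
\end{equation}
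Letting the mesh tend to zero gives the same bound for $S_v$. For $|v|\le r$
we also have the classical estimate
\begin{equation}\label{eq:WZ}
 \|S_v(s,s+h)-\widehat S_v(s,s+h)\|_2\le Ch^{|v|/2}n_0^{-1/2}.
\end{equation}
Indeed, by scaling we may take $h=1$, and at most $r$ components of $W$ are
involved. Their iterated integrals of length at most $r$ solve a linear SDE
of bounded dimension. Those of $\widehat W$ form a one-step scheme for it,
with local error $O(n_0^{-2})$ in the mean and $O(n_0^{-1})$ in $L^2$. Such a
scheme has mean-square order $\frac12$ by Milstein's theorem
\cite[Section 1.1]{MT}.

By \eqref{eq:K} and \eqref{eq:wick}, the words of length $k\ge1$ contribute
at most $n_1^{-k/4}$ to the $L^r$-norms of $|S-1|_K$ and $|\widehat S-1|_K$.
So the event $\Omega_1=\{\max\{|S-1|_K,|\widehat S-1|_K\}\le\frac1{10}\}$
satisfies $\P(\Omega_1^c)\le2(20n_1^{-1/4})^r\le2/n$. Using \eqref{eq:WZ} for
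the words of length at most $r$, we also get
\begin{equation}\label{eq:SS}
 \E|S-\widehat S|_K\le Cn_0^{-1/2}.
\end{equation}

\emph{Step 2: Taylor polynomials.} Put $\Theta(a)=\sum_va_vV_v\id$, a map
from $\R^d$ to $\R^d$. Lemma~\ref{l:taylor}, applied to
$F_v=(V_v\id)(X_{s+\cdot})$, gives $\|X_{s+h}-\Theta(S)(X_s)\|_2\le\eta$. If
$(y_t)$ is the Wong--Zakai path started from $X_s$, then
\[
 \Phi(X_s)-\Theta(\widehat S)(X_s)=\sum_{|v|=\ell}\sum_{i=0}^m
 \int_s^{s+h}(V_{iv}\id)(y_t)\,\widehat S_v(t,s+h)\,d\widehat W^i_t .
\]
By \eqref{eq:B}, \eqref{eq:K}, \eqref{eq:wick}, and the Cauchy--Schwarz
inequality, this has $L^1$-norm at most $H^Cn\eta$. So in \eqref{eq:local} we
may replace the two random vectors by $\Theta(S)(X_s)$ and
$\Theta(\widehat S)(X_s)$.

\emph{Step 3: the local error is a flow along brackets.} The pair
$(S,\widehat S)$ is independent of $X_s$. We condition on it and assume that
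$\Omega_1$ occurs. Then $\omega=\log(S\widehat S^{-1})$ satisfies
$|\omega|_K\le2|S-\widehat S|_K\le\frac25$. By Chen's theorem $\omega$ is a
Lie polynomial. It has no terms of length one, because $W$ and $\widehat W$
have the same increment over $[s,s+h]$. By Dynkin's formula
\cite[Theorem 1.4]{Reu},
\[
 Z:=\sum_v\omega_vV_v=\sum_{|v|\ge2}\frac{\omega_v}{|v|}V_{[v]} .
\]
Since $V_{[ui0]}=-V_{[u0i]}$, the vector field $Z$ has the form required in
Proposition~\ref{p:invariance}, with $z\le|\omega|_K$.

Put $a^\lambda=e^{(1-\lambda)\omega}\widehat S$ for $\lambda\in[0,1]$. Then
$a^0=S$, $a^1=\widehat S$, and $|a^\lambda|_K\le2$. Moreover
\[
 \frac d{d\lambda}\Theta(a^\lambda)\circ e^{\lambda Z}
 =\big(Z\Theta(a^\lambda)-\Theta(\omega a^\lambda)\big)\circ e^{\lambda Z}
 =\sum_{|u|+|v|>\ell}\omega_ua^\lambda_v\,(V_{uv}\id)\circ e^{\lambda Z}.
\]
As $K\ge2B$, this is bounded by $2^{-\ell}|\omega|_K|a^\lambda|_K\le\eta$.
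Hence $\|\Theta(S)-\Theta(\widehat S)\circ e^Z\|_\infty\le\eta$. Also
$\Lip(\Theta(\widehat S))\le2$. Proposition~\ref{p:invariance}, applied to
$g\circ\Theta(\widehat S)$, bounds the conditional error by
$2/n+H^C|S-\widehat S|_K+H^C\eta\Lip(g)$. Together with \eqref{eq:SS} and
$\P(\Omega_1^c)\le2/n$, this proves \eqref{eq:local}.

\emph{Step 4: telescoping.} Cut each interval $[2^{-j}T,2^{1-j}T]$ into $n_1$
equal blocks. Each block $[t,t+h]$ consists of $n_0$ steps of $\pi$, and
$h\le t/n_1\le H/n_1$. Let $\Phi_t$ be the Wong--Zakai flow over this block.
With $g_t$ as in Lemma~\ref{l:gronwall},
\begin{equation}\label{eq:tele}
 \E[g_{t+h}(X_{t+h})]-\E[g_t(X_t)]
 =\E\big[g_{t+h}(X_{t+h})-g_{t+h}(\Phi_t(X_t))\big].
\end{equation}
If $t\ge s$, we condition on $\F_{t-s}$ and apply \eqref{eq:local}, which is
uniform in the initial value. If $t<s$, we rescale time so that $t$ becomes
$s$. This multiplies $V_0$ by $t/s$ and the other fields by $\sqrt{t/s}$, so
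\eqref{eq:ass} is preserved. The block then has length at most $s/n_1$, and
\eqref{eq:local} applies again.

The remaining interval $[0,\eta T]$ is a single step of $\pi$. On it $X$ and
$Y$ move by at most $H^C\sqrt\eta$ in $L^1$. We sum \eqref{eq:tele} over the
$\ell n_1$ blocks and use Lemma~\ref{l:gronwall} to obtain
\[
 \big|\E[f(X_T)]-\E[f(Y_T)]\big|
 \le H^Cn_1^{3/2}n^{-1/2}+H^Cn^2\sqrt\eta\,\exp(CH^7).
\]
The first term is at most $H^Cn^{-1/2+\delta}$. Since $\eta=2^{-H^8}$,
$n\le2^H$, and $H\ge N$, the second is at most $1/n$ for large $N$. This
proves Theorem~\ref{t:main}.
\end{proof}

\section{Applications of the perturbation estimate}\label{sec:appl}

\subsection{Implementable schemes and couplings}\label{sec:taylor}

The ordinary differential equations in \eqref{eq:XY} need not be solved
exactly. As in the deterministic theory~\cite{PG}, a Taylor method of
polynomially large order suffices. Let $\widehat Y$ start from $x$, and on
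each step of $\pi$ apply the map
\begin{equation}\label{eq:scheme}
 y\longmapsto\sum_{j=0}^{H^8}\frac1{j!}(U^j\id)(y),
 \qquad U=\sum_{i=0}^m\Delta W^iV_i .
\end{equation}

\begin{cor}[Taylor scheme]\label{c:taylor}
After enlarging $N$, Theorem~\ref{t:intro} holds with $\widehat Y_T$ in place
of $Y_T$. Moreover, there is a coupling of $X_T$ and $\widehat Y_T$ with
\[
 \P\big(|X_T-\widehat Y_T|\ge2^{-H}\big)\le H^Nn^{-\frac12+\delta}.
\]
\end{cor}

\begin{proof}
We may assume $n\ge H^N$. By \eqref{eq:B}, the map \eqref{eq:scheme} differs
from $e^U$ by at most $(B\sum_i|\Delta W^i|)^{\ell+1}$. The mean of this
bound is at most $(B(m+1)\sqrt{(\ell+1)H/n})^{\ell+1}\le\eta$. Telescoping
with the functions $g_t$ gives
$|\E f(\widehat Y_T)-\E f(Y_T)|\le(\ell n+1)\eta\exp(CH^7)\le1/n$. The
coupling follows from Kantorovich--Rubinstein duality for the metric
$\min\{1,2^H|y-y'|\}$.
\end{proof}

\subsection{Kolmogorov equations without the curse of dimensionality}\label{sec:curse}

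By an \emph{operation} we mean an arithmetic operation, a comparison, an
evaluation of $\exp$ or of a square root, or the drawing of a standard normal
variable. The next result needs only a bound on the size of the solution. No
exponential moments and no local monotonicity condition are required.

\begin{cor}[Polynomial tractability]\label{c:poly}
For every $k\in\N$ there exists $N\in\N$ with the following property. Let
$\mu\colon\R^d\to\R^d$ and $\sigma\colon\R^d\to\R^{d\times m}$ be polynomials
of degree at most $k$, and let $X$ be a solution on $[0,T]$ of
$dX=\mu(X)\,dt+\sigma(X)\,dW$, $X_0=x$. Let $M\ge2$ be an upper bound for
$d$, $m$, $T$, $|x|$, and the moduli of all coefficients of $\mu$ and
$\sigma$. Let $\eps\in(0,1)$.
\begin{enumerate}[(i)]
\item Let $R\ge1$ satisfy $\P(\sup_{t\le T}|X_t|>R)\le\eps/4$. Then with at
 most $(MR/\eps)^N$ operations one can generate a random vector $\widehat X$
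 such that $|\E f(X_T)-\E f(\widehat X)|\le\eps$ for all
 $f\colon\R^d\to[-1,1]$ with $\Lip(f)\le2^{M/\eps}$.
\item Let $\alpha\ge0$ satisfy $e^{\alpha T}\le M$ and
 $\langle y,\mu(y)\rangle+\frac12\|\sigma(y)\|_{\mathrm{HS}}^2
 \le\alpha|y|^2+M$ for all $y$. Then $(M/\eps)^N$ operations suffice.
\end{enumerate}
\end{cor}

\begin{proof}
(i) Write the equation in Stratonovich form. Its vector fields are
polynomials of degree at most $2k$. Let $\psi(a)=e^{-1/a}$ for $a>0$ and
$\psi(a)=0$ otherwise. Let $\chi(a)=\psi(2-a)/(\psi(2-a)+\psi(a-1))$. This
standard cutoff satisfies $|\chi^{(j)}|\le C^{j+1}(j!)^2$. Multiply each
vector field by $\chi(|y|^2-R^2)$. The new solution equals $X$ on $[0,T]$
unless $\sup_{t\le T}|X_t|>R$, so $\E f(X_T)$ changes by at most $\eps/2$.

By the formulas of Leibniz and Fa\`a di Bruno, the new fields satisfy
\eqref{eq:ass} with $\gamma=2$ for every $H\ge(MR)^{C_k}$, where $C_k$
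depends only on $k$. Let $N_1$ be the exponent of Corollary~\ref{c:taylor}
for $\gamma=2$ and $\delta=\frac14$. Choose such an $H\ge2M/\eps$, bounded by
a power of $MR/\eps$ and so large that $2H^{4N_1+4}\le2^H$. Let $n$ be a
power of $2$ in $[H^{4N_1+4},2H^{4N_1+4}]$. Then Corollary~\ref{c:taylor}
bounds the error of $\widehat X=\widehat Y_T$ for the new equation by
$1/H\le\eps/2$.

The scheme has $H^8n+1$ steps. Each step \eqref{eq:scheme} is computed by
$\ell=H^8$ Picard iterations on power series in the time variable, truncated
at degree $\ell$. Products, quotients, and exponentials of such series cost
$O(\ell^2)$ operations, and each polynomial involved has at most
$(d+1)^{2k}$ monomials. So the total cost is bounded by a power of $H$.

(ii) Apply the uniform moment estimate \cite[Corollary 3.2(ii)]{HHM} with
$p=2$ and $q=1$. It gives
$\E\sup_{t\le T}|X_t|\le Ce^{\alpha T}(|x|^2+2MT)^{1/2}\le CM^2$. So (i)
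applies with $R=CM^2/\eps$.
\end{proof}

Averaging $f$ over $\lceil\eps^{-2}\rceil$ independent copies of $\widehat X$
gives the value $\E f(X_T)$ of the solution of the Kolmogorov equation with
root mean square error at most $2\eps$, again at polynomial cost. As an
example, consider
\[
 dX=\big(b(X,X)-AX+F\big)\,dt+\Sigma\,dW,
\]
where $b$ is bilinear with $\langle b(y,y),y\rangle=0$, the matrix $A$ is
positive semidefinite, and $F$ and $\Sigma$ are arbitrary. Since
$\langle y,F\rangle\le|y|^2/T+T|F|^2/4$, item (ii) applies with $\alpha=1/T$
and with $M$ polynomial in the data. This class contains the Lorenz-96 model
and the Galerkin approximations of the two- and three-dimensional Euler and
Navier--Stokes equations, with noise in any set of modes. The cost is
polynomial in the number of modes and in $T$, uniformly as the viscosity
tends to zero.

\subsection{The pathwise error requires exponential effort}\label{sec:lower}

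The coupling in Corollary~\ref{c:taylor} cannot be replaced by the one in
which both processes use the same Brownian motion. Lower bounds for strong
approximation at fixed $T$ can be found in \cite{JMY}. The next example
exhibits the exponential dependence on $T$.

\begin{prop}[Lower bound]\label{p:lower}
There exist $c>0$ and an SDE with $d=6$ and $m=51$, whose vector fields and
all their derivatives are bounded by $1$, with the following property. For
all $T\ge1/c$, $n\le e^{T/8}$, $t_1,\dots,t_n\in[0,T]$, and all measurable
$\Psi$,
\[
 \P\big(|X_T-\Psi(W_{t_1},\dots,W_{t_n})|\ge\tfrac13\big)\ge c .
\]
\end{prop}

\begin{proof}
Let $W$ consist of $\beta$ and $W^{jl},\widetilde W^{jl}$, $1\le j,l\le5$.
Let $X=(\beta,\theta)$, where $\theta(0)=0$ and
\[
 d\theta_j=\1_{\{j=1\}}\sin\beta\,dt
 +\sum_{l=1}^5\big(\cos\theta_l\,dW^{jl}+\sin\theta_l\,d\widetilde W^{jl}\big).
\]
The It\^o and Stratonovich forms agree. Let $T$ be large and $h=e^{-T/4}$.
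Choose $I=[a,a+h]\subseteq[0,1]$ with no $t_i$ in its interior. On $I$ write
$\beta=\bar\beta+b$, with $\bar\beta$ affine and $b$ a Brownian bridge.
Replacing $b$ by $-b$ preserves the law of $W$ and the values $W_{t_i}$. Let
$\theta'$ be the resulting solution, and put $\psi=\theta-\theta'$ and
$G=\sum_j(1-\cos\psi_j)\le|\psi|^2/2$.

Given $\beta$, the martingale part of $\psi$ has covariation
$2G\delta_{ij}\,dt$. The drift of $\psi_1$ is $2\cos\bar\beta\sin b$ on $I$,
and there is no other drift. With probability bounded below uniformly in $h$,
\[
 |\beta_a|\le1,\quad|\beta_{a+h}-\beta_a|\le\sqrt h,\quad
 \sup_I|b|\le\sqrt h,\quad\int_Ib\,dt\ge h^{3/2}/4 .
\]
Fix such a path $\beta$. The drift then has modulus at most $2\sqrt h$, and
its integral over $I$ lies in $[h^{3/2}/4,2h^{3/2}]$. Gronwall's inequality
gives $\E|\psi|^2\le Ch^3$ on $I$, so the martingale part at time $a+h$ has
second moment at most $Ch^4$. Hence $G(a+h)\ge h^3/256$ with probability at
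least $\frac12$.

After time $a+h$ the generator of $\psi$ is $G\Delta$. Since $\Delta G=5-G$
and $|\nabla G|^2\le2G$, we have $G\Delta(1/G)\le1-1/G$. Thus $e^t(1/G-1)$ is
a local supermartingale that is bounded below on $[a+h,T]$. On the event just
found, $G$ therefore stays positive and
$\E_{a+h}[1/G(T)]\le1+256\,e^{1-T}h^{-3}\le2$. So $|\psi(T)|^2\ge\frac12$
with conditional probability at least $\frac12$. In that case one of the two
solutions is at distance at least $\frac13$ from the common value of $\Psi$.
The two errors have the same law, which proves the proposition.
\end{proof}

\end{document}
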